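\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
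\newcommand{\dv}{\mathrm{div}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title[Area minimizing hypersurfaces modulo $p$]{Measure bounds for the singular set\\ of area minimizing hypersurfaces modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an $m$-dimensional area minimizing current modulo an even integer $p$ in a Riemannian manifold of dimension $m+1$. Its singular set is known to be a classical free boundary outside a closed set $\cS$ of dimension at most $m-2$. For $m\le 6$ we prove that $\cS$ has locally finite $\Ha^{m-2}$ measure and that the whole singular set has locally finite $\Ha^{m-1}$ measure, with scale invariant Minkowski bounds. For $m\ge7$ the same holds away from the closed set of points at which $p/2$ copies of a singular area minimizing hypercone appear under rescaling. The main ingredient is a frequency function for the separation of the sheets, which is almost monotone at classical as well as flat singularities and whose estimates are stable under convergence of the current.
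\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the size of the singular set of a codimension one area minimizing current modulo an even integer. The optimal dimension estimates are due to De Lellis, Hirsch, Marchese, Spolaor and Stuvard \cite{Fine}; our aim is to bound the measure. We use the terminology of \cite{Fed,DHMS}.

\begin{definition}\label{d:min}
Let $m\ge2$ and $p=2Q\ge4$. Let $\Omega\subset\R^{m+n}$ be open and let $\Sigma\subset\R^{m+n}$ be a complete $C^{3,\alpha}$ submanifold of dimension $m+1$ without boundary. An integer rectifiable $m$-current $T$ in $\Sigma$ is a \emph{minimizer} if $\mathbf M(T)\le \mathbf M(T+W)$ for every integer rectifiable boundary $W$ mod $p$ in $\Sigma\cap\Omega$. We set $U:=\Omega\setminus\spt^p(\partial T)$ and write $\Sing(T)\subset U$ for the interior singular set.
\end{definition}

A singular point is \emph{classical} if near it $T$ consists of $C^{1,\alpha}$ hypersurfaces, with multiplicities $k_i<Q$ adding up to $p$, which meet transversally along a common $C^{1,\alpha}$ boundary. It is \emph{flat} if one tangent cone is a plane, necessarily of multiplicity $Q$ by \cite{W86}. Let $\Sing_f(T)$ be the set of flat singular points, and let $\cS^{m-2}(T)$ be the set of points at which no tangent cone has $m-1$ independent translation symmetries. By \cite{Odd}, the non-classical singular points form the relatively closed set
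\[
\cS(T)=\cS^{m-2}(T)\cup\Sing_f(T).
\]
The following is known.
\begin{itemize}
\item[(a)] For odd moduli there are no flat singular points, $\Sing(T)$ has locally finite $\Ha^{m-1}$ measure \cite{DHMS}, and $\cS(T)$ is $(m-2)$-rectifiable with locally finite $\Ha^{m-2}$ measure \cite{Odd}.
\item[(b)] For even moduli, $\cS(T)$ has Hausdorff dimension at most $m-2$ and is countable if $m=2$ \cite[Theorem 1.3]{Fine}. Krummel, Minter and Wickramasekera \cite{KMW} extended the dimension bound for flat points to a class of stable varifolds.
\item[(c)] Skorobogatova \cite{Sk} proved that $\Sing_f(T)$ is $(m-2)$-rectifiable. Her proof also bounds its Minkowski content in a small ball around each of its points \cite[Theorem 2.4(v)]{Sk}. See \cite{CS} for related bounds on integral currents.
\item[(d)] For $m=2$ flat singular points are isolated \cite{SSS,KMW}, and \cite{SSS} describes $T$ near them.
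\end{itemize}
For $m\ge3$ this leaves two gaps between even and odd moduli. The bound in (c) says nothing near a point of $\cS^{m-2}(T)$ at which flat singularities accumulate. Moreover, none of these results bounds the measure of the classical singular set, even near a single flat point.

\begin{definition}
A set is \emph{$t$-separated} if its points have mutual distances at least $t$. For a bounded set $A$ and an integer $k\ge0$ let
\[
[A]_k:=\sup\big\{(t/r)^k\,\#Y:\ 0<t\le r,\ Y\subset A\text{ is $t$-separated},\ \mathrm{diam}\,Y\le r\big\}.
\]
\end{definition}

This quantity is subadditive and scale invariant. If it is finite, then $A$ has finite upper $k$-dimensional Minkowski content and $\Ha^k(A\cap\bB_r(q))\le C[A]_kr^k$ for every ball. Our first theorem closes both gaps in the dimensions in which area minimizing boundaries are smooth.

\begin{theorem}\label{t:low}
Let $T$ be a minimizer and $m\le6$. Then for every compact $K\subset U$
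\begin{equation}\label{e:main}
[\cS(T)\cap K]_{m-2}+[\Sing(T)\cap K]_{m-1}<\infty .
\end{equation}
In particular $\cS(T)$ has locally finite $\Ha^{m-2}$ measure and $\Sing(T)$ has locally finite $\Ha^{m-1}$ measure in $U$.
\end{theorem}

It is a special case of a statement valid in every dimension. Write $T_{q,r}$ for the image of $T$ under $q'\mapsto(q'-q)/r$. By a \emph{hypercone} we mean a multiplicity one area minimizing boundary in $\R^{m+1}$ which is a cone. Let $\theta_m>1$ be the infimum of the densities of non-flat hypercones. For $m\le6$ there are none, by Simons' theorem.

\begin{definition}
A \emph{limit at $q\in U$} is a limit of currents $T_{q_j,r_j}$ with $q_j\in\spt(T)$, $q_j\to q$ and $r_j\to0$. We let $\cX(T)$ be the set of points at which some limit $T_\infty$ satisfies $\|T_\infty\|\ge Q\|\mathbf C\|$ for a non-flat hypercone $\mathbf C$.
\end{definition}

\begin{theorem}\label{t:all}
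Let $T$ be a minimizer of any dimension $m\ge2$.
\begin{itemize}
\item[(i)] $\cX(T)$ is relatively closed in $U$ and contained in $\cS^{m-2}(T)\cap\{\Theta_T\ge Q\theta_m\}$. Moreover $[\cS^{m-2}(T)\cap K]_{m-2}<\infty$ for every compact $K\subset U$.
\item[(ii)] The estimate \eqref{e:main} holds for every compact $K\subset U\setminus\cX(T)$.
\end{itemize}
\end{theorem}

Thus \eqref{e:main} holds, in every dimension, near each flat singular point and near each point of density less than $Q\theta_m$. We also obtain that the boundary in \cite[Theorem 1.4(ii)]{Fine} has locally finite mass.

\begin{corollary}\label{c:integral}
Near each point of $U\setminus\cX(T)$, $T$ is congruent mod $p$ to an integral current with boundary $p\cur{\Sing(T)}$, for a suitable orientation of $\Sing(T)$.
\end{corollary}

\begin{remark}
Both exponents in \eqref{e:main} are optimal. As in \cite[Example 1.6]{DHMS}, take $p=4$ and the union of a plane with a minimal graph which depends only on $x_1,x_2$ and has leading term $\mathrm{Re}(x_1+ix_2)^d$, $d\ge2$. Since $d$ is arbitrary, \eqref{e:main} cannot be bounded in terms of the mass alone.
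\end{remark}

\begin{remark}
The statement one would like is \eqref{e:main} for all $m$, with no exceptional set. We do not prove it, and we know of no counterexample. Near $\cX(T)$ our method would need unique continuation estimates at singular points of an area minimizing boundary. For $p=4$, $T$ is locally a sum of two minimizers mod $2$ \cite{W79}, so $\cX(T)$ lies in their singular sets and has dimension at most $m-7$.
\end{remark}

Section \ref{s:syn} lists the results we use and reduces Theorem \ref{t:all} to three statements, which are proved in the two parts that follow.

\section{Synopsis}\label{s:syn}

Balls in $\R^{m+n}$ are denoted by $\bB_r$ and balls in $\R^m$ by $B_r$. We write $T_j\to T$ if $T_j$ and $T$ are minimizers in $\Sigma_j$ and $\Sigma$, $\Sigma_j\to\Sigma$ locally in $C^3$, and the associated varifolds converge. The supports then converge locally in the Hausdorff distance. A \emph{$Q$-plane} is an $m$-dimensional subspace with multiplicity $Q$. An \emph{open book} is a union of at most $p$ half-planes, its pages, with a common $(m-1)$-dimensional boundary, its spine. We let $\bA$ bound the second fundamental form of $\Sigma$ and set
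\[
\bE(T,S,q,r):=r^{-m-2}\int_{\bB_r(q)}\dist^2(q'-q,S)\,d\|T\|(q').
\]
Besides (b) above and the center manifold estimates recalled in Lemma \ref{l:order}, we use the following facts.

\smallskip
\noindent\textbf{(F1)} The varifold of a minimizer is stationary in $\Sigma$ and has density at most $Q$ almost everywhere. Minimizers with locally bounded masses in converging manifolds subconverge to a minimizer \cite[Lemma 5.1, Proposition 5.2]{DHMS}.

\smallskip
\noindent\textbf{(F2)} A minimizing cone with $m-1$ translation symmetries is a plane of multiplicity at most $Q$ or a non-flat open book of density $Q$. Let $T_j\to T$. If $q$ is a regular point of $T$ of multiplicity less than $Q$, then $T_j$ is regular in a fixed ball around $q$ for large $j$ \cite{W86}. If $q$ is classical, then for large $j$ the singular points of $T_j$ in a fixed ball around $q$ are classical and lie on a $1$-Lipschitz graph over an $(m-1)$-plane (\cite[Theorem 1.10 and the proof of Theorem 1.5]{Odd}; see also \cite[Theorem B]{MW}).

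\smallskip
\noindent\textbf{(F3)} There are $\eps_0,\alpha_0,C>0$ with the following property. Suppose that $\bB_r(q)\subset U$, $\Theta_T(q)\ge Q$, $\|T\|(\bB_r(q))<(Q+\frac12)\omega_mr^m$, and $e:=\bE(T,\pi,q,r)+r^2\bA^2\le\eps_0$ for a plane $\pi\subset T_q\Sigma$. Then there is an open book $S\subset T_q\Sigma$, possibly a plane, with
\[
\dist_\Ha(S\cap\bB_1,\pi\cap\bB_1)^2\le Ce,\qquad \bE(T,S,q,\rho)\le Ce(\rho/r)^{\alpha_0}\quad\text{for }\rho\le r/2 .
\]
In Euclidean space this is contained in \cite[Theorem A]{MW}. In $\Sigma$ it is proved in \cite[Section 3.1]{Decay}, where the flatness of $q$ serves only to identify $S$ with a plane at the end. By Allard's height bound \cite{All} it follows that
\begin{equation}\label{e:cone}
\dist(q'-q,\pi)\le Ce^{1/2}|q'-q|\qquad\text{for }q'\in\spt(T)\cap\bB_{r/4}(q).
\end{equation}

\noindent\textbf{(F4)} A flat $(m-1)$-chain, integral or modulo an integer, vanishes if its support is $\Ha^{m-1}$-null \cite[4.1.20]{Fed}, \cite{W99}.

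\smallskip
\noindent\textbf{(F5)} Call $\bB_r(q)$ \emph{$\eps$-symmetric} if the varifold of $T_{q,r}$ is $\eps$-close in $\bB_1$ to a cone with $m-1$ translation symmetries. For a compact $K\subset U\cap\spt(T)$, $\eps>0$ and a small $r_1>0$ let
\[
\br(q):=\sup\{r\le r_1:\bB_r(q)\text{ is $\eps$-symmetric}\},\qquad \sup\emptyset:=0 .
\]
If $t\le r\le r_1$, a $t$-separated subset of $K\cap\{\br<t\}$ of diameter at most $r$ has at most $C(r/t)^{m-2}$ points \cite[Theorem 1.3]{NV2}.

\smallskip
\noindent\textbf{(F6)} For a measure $\nu$ on $\R^N$ and $k\ge1$ let $\beta_\nu^2(x,\tau):=\inf_\Pi\tau^{-k-2}\int_{B_\tau(x)}\dist^2(\cdot,\Pi)\,d\nu$, the infimum being over affine $k$-planes. There are $\delta_0(N)>0$ and $C_R(N)\ge1$ as follows \cite[Theorem 3.4]{NV1}. Let $\nu=\sum\sigma_x^k\delta_x$, where $x\in B_{\tau_0}(z)$, $\sigma_x\le\tau_0$, and the balls $B_{\sigma_x/2}(x)$ are disjoint. If
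\[
\int_{B_\sigma(w)}\int_0^\sigma\beta_\nu^2(x,\tau)\,\frac{d\tau}\tau\,d\nu(x)\le\delta_0\sigma^k\qquad\text{for all $w$ and all }\sigma\le2\tau_0,
\]
then $\nu(B_{\tau_0}(z))\le C_R\tau_0^k$.

\medskip
The first step is an estimate near a flat singular point which also holds for all nearby minimizers. These need not have any flat singular point themselves.

\begin{proposition}[Stability]\label{p:stable}
Let $T_j\to T$ and $q\in\Sing_f(T)$. There is a ball $\bB$ centered at $q$ such that
\[
\limsup_{j\to\infty}\big([\Sing_f(T_j)\cap\bB]_{m-2}+[\Sing(T_j)\cap\bB]_{m-1}\big)<\infty .
\]
\end{proposition}

We prove it with a frequency function for the difference between the sheets and their average. At each scale we replace the center manifold by an exact minimal graph. The resulting errors are summable once a doubling inequality holds at one small scale, and that inequality is an open condition. Working under a doubling assumption is in the spirit of \cite{HJ}, and frequencies which avoid the center manifold are used in \cite{KMW}. The center manifold is needed only to know that the sheets of the limit $T$ separate at a polynomial rate, which we take from \cite{Fine}.

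To pass from monotonicity to measure bounds we use the covering scheme of Naber and Valtorta \cite{NV1}, applied to frequencies as in \cite{DMSV} and organized around a dichotomy as in \cite{EE}. We need it three times, once with variable stopping radii, so we prove an abstract version.

\begin{lemma}[Covering]\label{l:cover}
Let $A\subset\R^N$ be bounded and $0\le k<N$. Let $f:A\times(0,10r_0]\to[0,\Lambda]$ be nondecreasing in the second variable, and set $W(y,r):=f(y,10r)-f(y,r)$. Let $t_x\ge0$, $x\in A$, be given. Assume the following.
\begin{itemize}
\item[(a)] For $x\in A$ and $t_x<r\le r_0$ there is a $k$-dimensional subspace $L$ with
\[
\dist^2(y-x,L)\le C_0r^2\big(W(x,r)+W(y,r)\big)\qquad\text{for all }y\in A\cap B_r(x).
\]
\item[(b)] For all $\rho,\delta\in(0,1)$ there is $\eta\in(0,\rho)$ such that, if $x\in A$, $r\le r_0$, $E\le\Lambda$ and $f(x,\rho r)<E-\delta$, then
\[
\{y\in A\cap\overline B_r(x):\ E-\eta\le f(y,\eta r)\le f(y,10r)\le E\}
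\]
lies within distance $\rho r$ of an affine $(k-1)$-plane (and is empty if $k=0$).
\item[(c)] $[A\cap\overline B_{t_x}(x)]_k\le C_0$ for all $x\in A$.
\end{itemize}
Then $[A]_k$ is bounded in terms of $N$, $\Lambda$, $C_0$, $\mathrm{diam}(A)/r_0$ and the function $\eta(\rho,\delta)$.
\end{lemma}

In the second step, Proposition \ref{p:stable} and compactness give uniform bounds at the scale $\br(q)$.

\begin{proposition}\label{p:scale}
In {\rm(F5)} one can choose $\eps$ and $r_1$ so that $\br=0$ on $\cS^{m-2}(T)\cap K$. If moreover $K\cap\cX(T)=\emptyset$, there are $c,C>0$ such that for all $q\in K$
\[
[\Sing_f(T)\cap\overline\bB_{c\br(q)}(q)]_{m-2}+[\Sing(T)\cap\overline\bB_{c\br(q)}(q)]_{m-1}\le C .
\]
\end{proposition}

It remains to add up these bounds. For $\Sing(T)$ a dyadic sum based on (F5) converges. For $\Sing_f(T)$ the same sum diverges logarithmically, and we apply Lemma \ref{l:cover} to the mass ratios instead.

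\part{Local theory}

\section{Graphical representation}

\begin{assumption}\label{a:graph}
$\Sigma$ is the graph of $\Psi:\R^{m+1}\to\R^{n-1}$ with $\|D\Psi\|_{C^2}\le\eps_1$. The current $T$ is a minimizer without boundary in $\bB_{100}$, and there it is $\eps_1$-close as a varifold to the $Q$-plane $\R^m\times\{0\}$. The constant $\eps_1=\eps_1(m,n,p)$ is sufficiently small.
\end{assumption}

We use $(x,z)\in\R^m\times\R$ as coordinates on $\Sigma$. The area of the graph of $g$ is $\int F[g]$, where $F[g]:=F(x,g,Dg)$. For bounded $\xi$, the integrand $F(x,z,\xi)$ is close to $\sqrt{1+|\xi|^2}$, together with all its derivatives involving at most two differentiations in $(x,z)$. A \emph{solution} is a solution of $\dv F_\xi[g]=F_z[g]$. In Euclidean space the next proposition is essentially \cite[Theorem A]{MW}.

\begin{proposition}\label{p:graph}
Over $B_{10}$ the varifold of $T$ is the sum of the graphs of functions $u_1\le\dots\le u_Q$, whose Lipschitz constants tend to $0$ with $\eps_1$. Outside $Z:=\{u_1=u_Q\}$ they are $C^2$ solutions and $T$ is regular. No point over $B_1$ belongs to $\cS^{m-2}(T)$.

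For each $y\in Z\cap B_1$ there are continuous functions $\ell_1\le\dots\le\ell_Q$, linear on each side of a hyperplane $V_y$ and equal on $V_y$, and a small vector $P_y$, with the following properties. If $h_y:=\max_{|x|=1}(\ell_Q-\ell_1)$ and $r\le1$, then
\begin{gather}
|u_i(x)-u_1(y)-\ell_i(x-y)|\le C|x-y|^{1+\gamma},\label{e:C0}\\
|Du_i-P_y|\le C(h_y+r^\gamma)\quad\text{a.e.\ on }B_r(y),\label{e:C1}\\
\int_{B_r(y)}|Du_i(x)-D\ell_i(x-y)|^2\,dx\le Cr^{m+\gamma}.\label{e:W12}
\end{gather}
Here $C$ and $\gamma\in(0,1)$ depend only on $m,n,p$. At flat singular points $h_y=0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $Z$ be the projection of $\{\Theta_T\ge Q\}$. By \eqref{e:cone}, around each point $(y,z_0)$ of the latter set the support lies in a cone $\{|z-z_0|\le o(1)|x-y|\}$, with $o(1)\to0$ as $\eps_1\to0$. By monotonicity, $T$ is close to the horizontal $Q$-plane at all scales around this point.

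Let $x\notin Z$ and $d:=\min\{1,\dist(x,Z)\}$. Over $B_d(x)$ all regular points have multiplicity less than $Q$ and all singular points lie in $\cS^{m-2}(T)$. So $\partial T=0$ there by (F4), and $T$ is an area minimizing integral current. Decompose it into minimizing boundaries \cite[\S37]{Sim} and apply De Giorgi's theorem. Over $B_{d/2}(x)$ we obtain exactly $Q$ ordered smooth graphs with small gradients. Together with the cone condition this gives the Lipschitz functions $u_i$, and $Z=\{u_1=u_Q\}$.

\emph{Step 2.} We claim that, for $y\in Z\cap B_2$, $|P|\le1$, $r\le1$ and $\mu\ge0$,
\begin{equation}\label{e:star}
\max_i\sup_{B_{8r}(y)}|u_i-u_1(y)-P\cdot(x-y)|\le\mu r\quad\Longrightarrow\quad \max_i\|Du_i-P\|_{L^\infty(B_r(y))}\le C(\mu+r).
\end{equation}
We may assume that $\mu+r$ is small. Apply \eqref{e:cone} at each $y'\in Z\cap B_{3r}(y)$, with the plane of slope $P$. This gives $|u_i(x)-u_1(y')-P\cdot(x-y')|\le C(\mu+r)|x-y'|$ on $B_{3r}(y)$, which proves the claim a.e.\ on $Z$. For $x\notin Z$ take the nearest $y'\in Z$ and use the interior gradient estimate on $B_{|x-y'|}(x)$, noting that affine functions are solutions up to a bounded error.

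\emph{Step 3.} Let $q$ lie over $y\in Z\cap B_1$ and let $S$ be given by (F3). The lower density bound turns the $L^2$ decay into $\dist(q'-q,S)\le C|q'-q|^{1+\gamma_0}$ on $\spt(T)$, with $\gamma_0=\alpha_0/(m+2)$. Hence, for a unit vector $\omega$ and $t\in[r/2,r]$, the continuous function $t\mapsto(u_i(y+t\omega)-u_1(y))/t$ stays within $Cr^{\gamma_0}$ of a fixed set of at most $p$ numbers. Its oscillation is thus at most $Cr^{\gamma_0}$. Summing over dyadic $r$ yields \eqref{e:C0} with exponent $\gamma_0$, for a continuous $1$-homogeneous $\ell_i$ whose graph lies in the projection of $S$.

So $\ell_i$ is linear on each side of the projected spine $V_y$. The tangent cone at $q$ is supported on the graphs of the $\ell_i$, and therefore $q\notin\cS^{m-2}(T)$. Since this cone is stationary, its pages cannot all lie strictly on one side of a plane through the spine. Hence there is $P_y$ with $\ell_1\le P_y\cdot x\le\ell_Q$, and \eqref{e:C1} follows from \eqref{e:C0} and \eqref{e:star}.

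\emph{Step 4.} Let $r$ be small and $\sigma:=r^{1+\gamma_0/2}$. Take $x\in B_r(y)$ at distance at least $20\sigma$ from $y+V_y$. On $B_{20\sigma}(x)$ each $u_i$ is within $C\sigma r^{\gamma_0/2}$ of the affine function $u_1(y)+\ell_i(\cdot-y)$. If $B_\sigma(x)\cap Z=\emptyset$, the interior estimate gives $|Du_i-D\ell_i|\le Cr^{\gamma_0/2}$ near $x$. Otherwise these affine functions agree up to $C\sigma r^{\gamma_0/2}$ at some $y'\in Z\cap B_\sigma(x)$. As they coincide on $y+V_y$, their gradients differ by at most $Cr^{\gamma_0/2}$, and \eqref{e:star} on $B_{2\sigma}(y')$ gives the same bound. The remaining $x$ have measure at most $Cr^{m+\gamma_0/2}$. This proves \eqref{e:W12} with $\gamma=\gamma_0/2$.
\end{proof}

From now on
\[
\bar u:=\frac1Q\sum_iu_i,\qquad v:=(u_1-\bar u,\dots,u_Q-\bar u),\qquad s:=u_Q-u_1 ,
\]
so that $|v|$ and $s$ are comparable.

\begin{lemma}\label{l:order}
If $0\in\Sing_f(T)$, there is $\Lambda_0$ such that for arbitrarily small $R$
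\begin{equation}\label{e:doubling}
\int_{B_{100R}}s^2<\Lambda_0\int_{B_R}s^2 .
\end{equation}
\end{lemma}

\begin{proof}
We recall \cite[Propositions 2.4 and 2.8]{Fine}. After a rescaling, $0$ lies on a center manifold $\mathcal M$ whose Whitney cubes satisfy $\ell(L)\le\dist(0,L)$. Let $N$ be the normal approximation and $\mathcal D(r)$ its weighted Dirichlet energy at scale $r$. Along every sequence $r_l\to0$, the rescalings of $N$, divided by $(r_l^{2-m}\mathcal D(r_l))^{1/2}$, subconverge strongly in $W^{1,2}_{loc}$ to a nonzero homogeneous map with zero average.

It follows that $\liminf_{r\to0}\mathcal D(r/2)/\mathcal D(r)>0$, so $\mathcal D$ is bounded below by a power of $r$. Hence there are $d\ge1$ and $r_l\to0$ such that two values of $N$ differ by at least $r_l^d$ on a subset of $\mathcal M\cap\bB_{r_l}$ of measure at least $cr_l^m$.

By \cite[Theorem 17.24]{DHMS}, the graph of $N$ agrees with $T$ except over a part of each Whitney region of measure at most $C\ell(L)^{m+2}$. This exceptional set has density $0$ at the origin. So two points of $\spt(T)\cap\bB_{Cr_l}$ lie on the same, almost vertical, normal fiber at distance at least $r_l^d$. Thus $\sup_{B_{Cr_l}}s\ge cr_l^d$ and, $s$ being Lipschitz, $\int_{B_{2Cr_l}}s^2\ge cr_l^{d(m+2)}$. If \eqref{e:doubling} failed for all small $R$ with $\Lambda_0=100^{d(m+2)+1}$, iteration would contradict this.
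\end{proof}

\section{Almost monotonicity of the frequency function}

For $y\in Z\cap B_1$ let $a_y:=F_{\xi\xi}(y,u_1(y),P_y)$ and $\cB_r(y):=\{x:a_y^{-1}(x-y)\cdot(x-y)<r^2\}$. Since $a_y$ is close to the identity, $B_{0.9r}(y)\subset\cB_r(y)\subset B_{1.1r}(y)$. We write $\cR_yv(x):=Dv(x)(x-y)$.

\begin{definition}
We set $H(y,r):=\int_{\cB_r(y)}|v|^2$ and, when it is positive,
\[
I(y,r):=\frac1{H(y,r)}\int_{\cB_r(y)}v\cdot\cR_yv,\qquad
\Delta(y,r):=\frac1{H(y,r)}\int_{\cB_r(y)}|\cR_yv-I(y,r)v|^2 .
\]
\end{definition}

By the divergence theorem
\begin{equation}\label{e:H}
r\,\partial_rH=(m+2I)H .
\end{equation}

\subsection{First variations}
Let $\zeta$ be Lipschitz with compact support. Stationarity under the field $\zeta(x)\partial_z$ gives
\begin{equation}\label{e:sum}
\sum_i\int F_\xi[u_i]\cdot D\zeta+F_z[u_i]\zeta=0 .
\end{equation}
The function $\zeta v_i$ vanishes on $Z$, so it may be used to test the equation of $u_i$. As $\sum_iv_i=0$, we get
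\begin{equation}\label{e:diff}
\sum_i\int(F_\xi[u_i]-F_\xi[\bar u])\cdot D(\zeta v_i)+(F_z[u_i]-F_z[\bar u])\zeta v_i=0 .
\end{equation}
In the usual way this yields the Caccioppoli inequality
\begin{equation}\label{e:cacc}
\int_{B_{2r}(x)}|Dv|^2\le Cr^{-2}\int_{B_{3r}(x)}|v|^2 .
\end{equation}

\begin{lemma}\label{l:var}
Let $y\in Z\cap B_1$, $a:=a_y$, and assume that $\theta:=h_y+r^\gamma$ is sufficiently small. For every Lipschitz function $\zeta$ and Lipschitz vector field $X$ vanishing outside $\cB_r(y)$,
\begin{align}
\Big|\int aDv\cdot D(\zeta v)\Big|&\le C\theta r^{-1}\Lip(\zeta)\,H(y,4r),\label{e:outer}\\
\Big|\int(aDv\cdot Dv)\,\dv X-2a^{jl}\partial_jX^k\,\partial_kv\cdot\partial_lv\Big|&\le C\theta r^{-2}\Lip(X)\,H(y,4r).\label{e:inner}
\end{align}
\end{lemma}

\begin{proof}
Rescale $x$ and $z$ so that $y=0$, $u_1(y)=0$ and $r=1$. All derivatives of $F$ involving $(x,z)$ become $O(\theta)$, and $|Du_i-P_y|\le C\theta$ on $B_2$ by \eqref{e:C1}. Therefore
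\begin{equation}\label{e:taylor}
F_\xi[u_i]-F_\xi[\bar u]=aDv_i+O(\theta)(|v|+|Dv|),\qquad F_z[u_i]-F_z[\bar u]=O(\theta)(|v|+|Dv|).
\end{equation}
Now \eqref{e:diff} and \eqref{e:cacc} give \eqref{e:outer}.

Modify $F$ for $|\xi|\ge1$, using a cutoff, so that it is uniformly convex in $\xi$, has bounded second and third $\xi$-derivatives, and is independent of $(x,z)$ for large $\xi$. The functional $\int_{B_2}F[\cdot]$ is then uniformly convex on $\bar u+W^{1,2}_0(B_2)$. Let $\varphi$ be its minimizer. The terms $aDv_i$ in \eqref{e:taylor} add up to zero, so \eqref{e:sum} says that $\bar u$ solves the equation of $\varphi$ up to an error of size $C\theta\|v\|_{W^{1,2}(B_2)}$ in $W^{-1,2}$. Testing with $\bar u-\varphi$ gives
\begin{equation}\label{e:average}
\|\bar u-\varphi\|_{W^{1,2}(B_2)}\le C\theta\|v\|_{W^{1,2}(B_2)} .
\end{equation}
In particular $\|D\varphi-P_y\|_{L^2(B_2)}\le C\theta$. The De Giorgi--Nash and Schauder estimates then give $|D\varphi-P_y|+|D^2\varphi|\le C\theta$ on $B_{3/2}$, where $\varphi$ is therefore a solution for the original $F$.

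Let $w_i:=u_i-\varphi$ and let $\Phi_t$ be the flow of $X$, which we may assume smooth. The functions $\varphi+w_i\circ\Phi_t$ describe an ambient deformation of $T$, so their total area is stationary at $t=0$. Write
\[
F(x,\varphi+z,D\varphi+\xi)=F[\varphi]+F_z[\varphi]z+F_\xi[\varphi]\cdot\xi+G_0(x,z)+G_1(x,z,\xi),
\]
where $G_0:=F(x,\varphi+z,D\varphi)-F[\varphi]-F_z[\varphi]z$ and
\[
G_1=\int_0^1(1-t)F_{\xi\xi}(x,\varphi+z,D\varphi+t\xi)\xi\cdot\xi\,dt+z\int_0^1F_{\xi z}(x,\varphi+tz,D\varphi)\cdot\xi\,dt .
\]
The first three terms do not contribute to the variation, because $\varphi$ is a solution. We differentiate the $G_0$ term directly and the $G_1$ term after a change of variables:
\[
\sum_i\int\partial_zG_0\,X\cdot Dw_i+\partial_kw_i\,\partial_jX^k\,\partial_{\xi_j}G_1-G_1\,\dv X-\partial_xG_1\cdot X=0 ,
\]
with $G_0,G_1$ evaluated at $(x,w_i,Dw_i)$. At these points
\[
|\partial_zG_0|+|\partial_\xi G_1-a\xi|\le C\theta(|z|+|\xi|),\qquad |G_1-\tfrac12a\xi\cdot\xi|+|\partial_xG_1|\le C\theta(z^2+|\xi|^2).
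\]
Thus the left hand side of \eqref{e:inner}, with $w$ in place of $v$, is at most $C\theta\Lip(X)\|w\|^2_{W^{1,2}(B_2)}$. Since $w_i=v_i+\bar u-\varphi$, \eqref{e:average} and \eqref{e:cacc} conclude the proof.
\end{proof}

\subsection{The monotonicity formula}
Set $\kappa:=\gamma/4$. The weight used in the next proof is borrowed from work of Kukavica and Zhu on unique continuation; see \cite{Zhu}.

\begin{lemma}\label{l:mono}
Let $y\in Z\cap B_1$ and $0<r<r'$, with $r'$ smaller than a constant depending on $m,n,p$. If $0<H(y,4\tau)\le MH(y,\tau)$ for all $\tau\in[r,r']$, then
\[
\Big|I(y,r')-I(y,r)-2\int_r^{r'}\Delta(y,\tau)\,\frac{d\tau}\tau\Big|\le C(M)\,(r')^\kappa .
\]
\end{lemma}

\begin{proof}
It suffices to treat separately the two intervals on which $\tau^\kappa\ge h_y$ and $\tau^\kappa\le h_y$.

Suppose $\tau^\kappa\ge h_y$, so that Lemma \ref{l:var} applies with $\theta\le2\tau^\kappa$. After an affine change of variables, $y=0$ and $a_y$ is the identity. Let $\zeta:=(\tau^2-|x|^2)_+$ and
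\[
\bD(\tau):=\int\zeta|Dv|^2,\qquad \mathbf G(\tau):=\int_{B_\tau}|\cR_0v|^2 ,\qquad J:=\frac{\bD}{2H}.
\]
From \eqref{e:outer}, and from \eqref{e:inner} with $X=\zeta x$, we get
\[
\bD=2IH+O(\tau^\kappa)H,\qquad \tau\bD'=m\bD+4\mathbf G+O(\tau^\kappa)H .
\]
Also $|I|\le C(M)$ by \eqref{e:cacc}. Hence $J=I+O(\tau^\kappa)$ and, by \eqref{e:H},
\[
\tau J'=\frac{2\mathbf G}H-2IJ+O(\tau^\kappa)=2\Delta+O(\tau^\kappa).
\]
Integration gives the claim on this interval.

Suppose $\tau^\kappa\le h_y$. The functions $\ell_i$ are $1$-homogeneous, so \eqref{e:C0} and \eqref{e:W12} give $\int_{\cB_\tau(y)}|\cR_yv-v|^2\le C\tau^{m+2+\gamma}$. On one side of $V_y$ we have $\ell_Q-\ell_1=h_y\dist(\cdot,V_y)$. So \eqref{e:C0} also gives
\[
H(y,\tau)\ge ch_y^2\tau^{m+2}-C\tau^{m+2+2\gamma}\ge c\tau^{m+2+\gamma/2}.
\]
Therefore $|I-1|^2+\Delta\le C\tau^{2\kappa}$, and the claim holds on this interval as well.
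\end{proof}

\begin{proposition}\label{p:freq}
For every $\Lambda_0$ there are $R_0,\Lambda,C>0$ with the following property. Suppose that \eqref{e:doubling} holds for some $R\le R_0$, and let $y\in Z\cap B_R$. Then $H(y,\cdot)>0$ and $I(y,0):=\lim_{r\to0}I(y,r)$ exists. The nondecreasing function
\begin{equation}\label{e:f}
f(y,r):=I(y,0)+2\int_0^r\Delta(y,\tau)\,\frac{d\tau}\tau+r^\kappa
\end{equation}
satisfies $1\le f\le\Lambda$ and $|f-I|\le Cr^\kappa$ for $r\le R$. For $\rho\le r\le R$,
\begin{equation}\label{e:growth}
C^{-1}(\rho/r)^{m+2\Lambda}\le\frac{H(y,\rho)}{H(y,r)}\le C(\rho/r)^{m+2},
\end{equation}
and the last exponent can be replaced by $m+2+2\gamma$ if $h_y=0$.
\end{proposition}

\begin{proof}
By \eqref{e:doubling} and \eqref{e:cacc}, $H(y,\cdot)>0$ and $|I(y,\cdot)|\le\Lambda_1(\Lambda_0)$ on $[3R,12R]$. Let $r_*$ be the infimum of those $r$ for which $H>0$ and $I\le\Lambda_1+1$ on $[r,12R]$. By \eqref{e:H}, $H(y,4\tau)\le4^{m+2\Lambda_1+2}H(y,\tau)$ for $r_*\le\tau\le3R$. If $R_0$ is small, Lemma \ref{l:mono} gives $I\le\Lambda_1+\frac12$ on $(r_*,3R]$. By continuity $r_*=0$.

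As $H$ is nondecreasing, $I\ge-m/2$. So Lemma \ref{l:mono} shows that the integral in \eqref{e:f} converges, that $I(y,0)$ exists, and that $|f-I|\le Cr^\kappa$. By \eqref{e:H}, $\log H(y,r)/\log r\to m+2I(y,0)$. Comparing with \eqref{e:C0} we find $I(y,0)\ge1$, and $I(y,0)\ge1+\gamma$ if $h_y=0$. Finally $I(y,0)-Cr^\kappa\le I(y,r)\le\Lambda_1+1$, and \eqref{e:growth} follows by integrating \eqref{e:H}.
\end{proof}

\section{Covering argument and proof of Lemma \ref{l:cover}}

Fix $t>0$ and a $t$-separated set $Y\subset A$. Let $\mathcal N(E)$ be the supremum of $(t/r)^k\#Y'$ over all $r\in[t,r_0/10]$ and all $Y'\subset Y$ of diameter at most $r$ on which $f(\cdot,100r)\le E$. It is finite, and it vanishes for $E<0$. It suffices to bound $\mathcal N(\Lambda)$ independently of $t$ and $Y$.

Fix such $E\le\Lambda$, $r$ and $Y'$. If $t_y\ge r$ for some $y\in Y'$, then $(t/r)^k\#Y'\le C_0$ by (c), so assume the contrary. With $\delta$ to be chosen, set
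\[
\sigma_y:=\inf\{\sigma\in[\max\{t,t_y\},r]:f(y,\sigma)\ge E-\delta\},
\]
and $\sigma_y:=r$ if there is no such $\sigma$. Selecting points in order of decreasing $\sigma_y$, we find $X\subset Y'$ such that the balls $\overline B_{\sigma_x}(x)$, $x\in X$, cover $Y'$ and $|x-x'|>\max\{\sigma_x,\sigma_{x'}\}$ for distinct $x,x'\in X$.

\smallskip
\emph{Step 1: if $\delta=\delta(N,C_0)$ is small, then $\sum_{x\in X}\sigma_x^k\le2^kC_Rr^k$.} We may assume $\#X\ge2$. Then $\sigma_x<r$ for all $x\in X$, so
\begin{equation}\label{e:pinched}
E-\delta\le f(x,\tau)\le E\qquad\text{for }\sigma_x<\tau\le100r .
\end{equation}
For $k=0$ this contradicts (a) at the scale $2|x-x'|$. For $k\ge1$ let
\[
M:=\sup_{z,\,\tau>0}\ \tau^{-k}\sum_{x\in X\cap B_\tau(z),\ \sigma_x\le\tau}\sigma_x^k ,
\]
and suppose that $M>C_R$. Removing a point of $X$ lowers $M$ by at most $1$, so we may assume $C_R<M\le C_R+1$. Choose $z$ and $\tau_0\le2r$ for which the quantity in the supremum exceeds $C_R$, and let $\nu=\sum\sigma_x^k\delta_x$ be the sum over the corresponding points.

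Let $x\in\spt\,\nu$ and $\tau\le4r$. If $\beta_\nu(x,\tau)\ne0$, then $B_\tau(x)$ contains another point of $\spt\,\nu$. Hence $\sigma_y<\tau$ for all $y\in\spt\,\nu\cap B_\tau(x)$, including $y=x$. By (a),
\[
\beta_\nu^2(x,\tau)\le C_0\tau^{-k}\sum_{y\in\spt\,\nu\cap B_\tau(x)}\sigma_y^k\big(W(x,\tau)+W(y,\tau)\big).
\]
Using the symmetry in $x$ and $y$, for $\tau\le\sigma\le2\tau_0$ we get
\[
\int_{B_\sigma(w)}\beta^2_\nu(x,\tau)\,d\nu(x)\le2C_0M\sum_{x\in X\cap B_{2\sigma}(w),\ \sigma_x<\tau}\sigma_x^k\,W(x,\tau).
\]
By \eqref{e:pinched}, $\int_{\sigma_x}^\sigma W(x,\tau)\,d\tau/\tau\le\delta\log10$. So the double integral in (F6) is at most $CC_0M^2\delta\sigma^k$. For small $\delta$ this gives $\nu(B_{\tau_0}(z))\le C_R\tau_0^k$, a contradiction. Hence $M\le C_R$, which proves the claim.

\smallskip
\emph{Step 2.} Let $\rho$ be small, let $\eta=\eta(\rho,\delta)$, and put $Y_x:=Y'\cap\overline B_{\sigma_x}(x)$ for $x\in X$. If $\sigma_x=t_x$, then $\#Y_x\le2^kC_0(\sigma_x/t)^k$ by (c). If $\sigma_x\le100t/\eta$, then $\#Y_x\le C(\eta)$.

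In the remaining case $f(x,\rho\sigma_x)<E-\delta$. We split the points of $Y_x$ with $f(y,\eta\sigma_x)<E-\eta$ into $C(\eta)$ sets of diameter at most $\eta\sigma_x/100$. By (b), the other points split into $C(N)\rho^{1-k}$ sets of diameter at most $\rho\sigma_x$. In all cases
\[
\#Y_x\le\Big(C(\eta)\big(1+C_0+\mathcal N(E-\eta)\big)+C(N)\rho\,\mathcal N(E)\Big)(\sigma_x/t)^k .
\]
Sum over $X$, use Step 1, and choose $\rho$ with $2^kC_RC(N)\rho\le\frac12$. We obtain
\[
\mathcal N(E)\le C+C\mathcal N(E-\eta)+\tfrac12\mathcal N(E).
\]
Finitely many iterations bound $\mathcal N(\Lambda)$. \qed

\section{Blow-up and proof of Proposition \ref{p:stable}}

Fix $\Lambda_0$ and $R\le R_0$, and consider all minimizers satisfying Assumption \ref{a:graph} and \eqref{e:doubling}. Set
\[
A_{m-1}:=Z\cap B_{R/2},\qquad A_{m-2}:=\{y\in A_{m-1}:h_y=0\},
\]
and let $k\in\{m-1,m-2\}$. Take a sequence of such minimizers, points $x_j$ in their sets $A_k$, and $r_j\to0$. By \eqref{e:growth} and \eqref{e:cacc}, the functions $v(x_j+r_j\cdot)/(r_j^{-m}H(x_j,r_j))^{1/2}$ subconverge weakly in $W^{1,2}_{loc}(\R^m)$ and strongly in $L^2_{loc}$. We call the limit $v^\infty$ a \emph{blow-up}.

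\begin{lemma}\label{l:rigid}
A blow-up satisfies neither of the following in a neighborhood of $0$.
\begin{itemize}
\item[(A)] $\partial_ev^\infty=\lambda(e)v^\infty$ for all $e$ in a $(k+1)$-dimensional subspace $L$, with $\lambda$ linear.
\item[(B)] $\partial_ev^\infty=0$ for all $e$ in a $k$-dimensional subspace $L$, and $\cR_{y}v^\infty=Ev^\infty$ for some $y\notin L$ and $E\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s^\infty:=v^\infty_Q-v^\infty_1\ge0$. By \eqref{e:growth},
\begin{equation}\label{e:nondeg}
0<\int_{B_\rho}(s^\infty)^2\le C\rho^{m+2}\qquad\text{for }\rho\le1 .
\end{equation}
If $k=m-1$, then near $0$ we have $s^\infty=ce^{\lambda(x)}$ in case (A), and $s^\infty=c\,\dist(\cdot,y+L)^E$ in case (B). Both contradict \eqref{e:nondeg}.

Let $k=m-2$. On $\{s>0\}$ the difference $s=u_Q-u_1$ solves a linear uniformly elliptic equation in divergence form with bounded coefficients. It is therefore a subsolution everywhere. By local boundedness and \eqref{e:growth}, applied at the points of $Z$, the rescalings of $s$ are locally bounded by a fixed multiple of the distance to their zero sets. By the interior H\"older estimate they converge locally uniformly.

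Since $h_{x_j}=0$, \eqref{e:C1} shows that the rescaled equations subconverge to one with constant coefficients and no lower order terms. After a linear change of variables, $s^\infty$ is thus continuous and harmonic on $\{s^\infty>0\}$. Also $s^\infty(x)\le C|x|^{1+\gamma}$ near $0$, by the last statement of Proposition \ref{p:freq}.

In case (A), $s^\infty=e^{\lambda(x')}g(t)$ with $x'\in L$ and $t\in L^\perp$. In case (B), $s^\infty=\varrho^Eg(t)$ in polar coordinates $(\varrho,t)$ around $y+L$, where the origin has angle $t=0$. In both cases $g$ is continuous and nonnegative, $g(t)=o(|t|)$, and $g''+\mu^2g=0$ on $\{g>0\}$ for a constant $\mu$. The components of $\{g>0\}$ cannot be arbitrarily short, and $g$ has nonzero slope at their endpoints. Hence $g$ vanishes near $0$, contradicting \eqref{e:nondeg}.
\end{proof}

\begin{lemma}\label{l:Ak}
$[A_k]_k\le C(m,n,p,\Lambda_0,R)$.
\end{lemma}

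\begin{proof}
We verify the hypotheses of Lemma \ref{l:cover}, with $f$ as in \eqref{e:f}, $t_x=0$ and $r_0$ small. Condition (c) is trivial. Let $x,y\in A_k$ with $|x-y|\le r$, and let $\|\cdot\|$ be the norm of $L^2(B_{2r}(x))$. There is $\tau\in[4r,8r]$ with $\Delta(y,\tau)\le W(y,r)$. By \eqref{e:growth},
\begin{equation}\label{e:defect}
\|\cR_yv-I(y,\tau)v\|^2\le CW(y,r)\|v\|^2 .
\end{equation}

(a) Consider the quadratic form $\mathsf q(e):=r^2\min_{\lambda\in\R}\|\partial_ev-\lambda v\|^2/\|v\|^2$ on $\R^m$. Since $\cR_xv-\cR_yv=\partial_{y-x}v$, \eqref{e:defect} gives
\[
\mathsf q(y-x)\le Cr^2\big(W(x,r)+W(y,r)\big).
\]
For $r_0$ small, the $(k+1)$-th smallest eigenvalue of $\mathsf q$ is at least some $c>0$. Otherwise a blow-up would satisfy (A), because the optimal $\lambda$ is linear in $e$ and, after rescaling, bounded by \eqref{e:cacc}. If $L$ is spanned by the first $k$ eigenvectors, then $\mathsf q(e)\ge c\,\dist^2(e,L)$, and (a) follows.

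(b) Suppose that (b) fails for some $\rho,\delta$ along $\eta_j\to0$, with data $x_j$, $r_j$ and $E_j\to E$. Then the set in (b) contains points $y^j_0,\dots,y^j_k$, each at distance at least $\rho r_j$ from the affine span of the previous ones. As $r_j^\kappa\le CW(y_0^j,r_j)\le C\eta_j$, we have $r_j\to0$. Pass to a blow-up, and let $y_0,\dots,y_k\in\overline B_1$ be the limits of the rescaled points. They span an affine $k$-plane $y_0+L$.

By \eqref{e:defect} and $|f-I|\le Cr^\kappa$, we have $\cR_{y_i}v^\infty=Ev^\infty$ on $B_2$ for every $i$. In particular $\partial_ev^\infty=0$ there for $e\in L$. Since (B) is excluded, $y_0\in L$, and so $\cR_0v^\infty=Ev^\infty$. Then $I(x_j,\rho r_j)\to E$, which contradicts $f(x_j,\rho r_j)<E_j-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stable}]
After a translation, a rotation and a fixed dilation, $q=0$, and $T$ and all $T_j$ with $j$ large satisfy Assumption \ref{a:graph}. Lemma \ref{l:order} provides $\Lambda_0$ and $R\le R_0(\Lambda_0)$ for which $T$ satisfies \eqref{e:doubling}. The supports converge, so the functions $s$ of $T_j$ converge uniformly to that of $T$. Hence $T_j$ satisfies \eqref{e:doubling} for large $j$. Over $B_{R/2}$, the sets $\Sing(T_j)$ and $\Sing_f(T_j)$ are contained in Lipschitz graphs over the corresponding sets $A_{m-1}$ and $A_{m-2}$. Lemma \ref{l:Ak} concludes the proof.
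\end{proof}

\part{Global theory}

\section{Limits of rescalings and proof of Proposition \ref{p:scale}}

A limit at $q$ is a minimizer in all of $T_q\Sigma\simeq\R^{m+1}$, with the origin in its support and mass ratios at most $\Theta_T(q)$. By a diagonal argument, its blow-downs are again limits at $q$. Proposition \ref{p:stable} gives no information near a regular point of multiplicity $Q$. The next lemma deals with such points, and it is the only place where $\cX(T)$ matters.

\begin{lemma}\label{l:plane}
Let $T_\infty$ be a limit at a point $q\notin\cX(T)$. If $T_\infty$ has a regular point of multiplicity $Q$, then it is a $Q$-plane.
\end{lemma}

\begin{proof}
We start as in the proof of \cite[Theorem 1.4]{Fine}. Let $G$ be a connected component of the regular set with multiplicity $Q$. The sheets at a classical point have smaller multiplicity, so $\overline G\setminus G\subset\cS(T_\infty)$, and this set is $\Ha^{m-1}$-null. By (F4), $\cur G$ is a cycle mod $2$.

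Write $T_\infty=Q\cur G+T'$, a decomposition for which the masses add. If $W$ is a boundary mod $2$, then $QW$ is a boundary mod $p$. So $\cur G$ minimizes area mod $2$, and is therefore an entire area minimizing boundary. Any blow-down of $T_\infty$ dominates $Q$ times a tangent cone at infinity of $\cur G$. As $q\notin\cX(T)$, this cone is flat, and by monotonicity $\overline G$ is a hyperplane.

Suppose $T'\ne0$. Since $\spt(T')\cap\overline G\subset\overline G\setminus G$, (F4) shows that the restrictions of $T'$ to the two sides of $\overline G$ are cycles mod $p$, hence minimizers. Their blow-downs are stationary cones in a closed half-space, so they are supported in its boundary. A blow-down of $T_\infty$ then has density larger than $Q$ on a hyperplane, contradicting (F1).
\end{proof}

\begin{corollary}\label{c:plane}
Let $T_\infty=\lim T_{q_j,r_j}$ be a limit at a point outside $\cX(T)$, with $q_j\in\Sing_f(T)$. If translations and dilations which locally preserve $\|T_\infty\|$ move the origin along a set of dimension $m-1$, then $T_\infty$ is a $Q$-plane.
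\end{corollary}

\begin{proof}
The set $\cS(T_\infty)$ is preserved by these symmetries and has dimension at most $m-2$, so it does not contain $0$. By (F2), $0$ is neither classical nor regular of multiplicity less than $Q$. Thus Lemma \ref{l:plane} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:scale}]
Let $\mathcal T$ be the closure of $\{T_{q,r}:q\in K,\ r\le r_1\}$. If $\eps$ and $r_1$ are small, then
\begin{equation}\label{e:epsreg}
T'\in\mathcal T\text{ and $\bB_1$ is $2\eps$-symmetric for $T'$}\quad\Longrightarrow\quad0\notin\cS^{m-2}(T').
\end{equation}
Indeed, a sequence of counterexamples would subconverge in $\bB_1$ to a plane or to a non-flat open book, contradicting (F2) or Proposition \ref{p:graph}. This proves the first assertion.

Suppose the second fails with $c=1/j$ and $C=j$ at points $q_j\in K$. Choose $r_j\in[\br(q_j)/2,\br(q_j)]$ such that $\bB_{r_j}(q_j)$ is $\eps$-symmetric, and set $T_j:=T_{q_j,r_j}$. Up to a subsequence, $q_j\to q$ and $T_j\to T'\in\mathcal T$. By scale invariance,
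\[
[\Sing_f(T_j)\cap\overline\bB_{2/j}]_{m-2}+[\Sing(T_j)\cap\overline\bB_{2/j}]_{m-1}>j .
\]
By \eqref{e:epsreg}, $0\notin\cS^{m-2}(T')$. By (F2) and Proposition \ref{p:stable}, the only remaining possibility is that $0$ is a regular point of $T'$ of multiplicity $Q$.

If $r_j$ has a positive limit, then $q$ is a regular point of $T$, and the sets above are empty for large $j$. If $r_j\to0$, then $T'$ is a $Q$-plane by Lemma \ref{l:plane}. In this case $\bB_{3r_j}(q_j)$ is $\eps$-symmetric for large $j$, although $3r_j>\br(q_j)$. Both cases are impossible.
\end{proof}

\section{Conclusion}

\subsection{Proof of Theorem \ref{t:all}(i)}
Non-flat hypercones form a compact family, so $\cX(T)$ is relatively closed by a diagonal argument. The bound on the mass ratios of limits gives $\Theta_T\ge Q\theta_m>Q$ on $\cX(T)$. Hence $\cX(T)\subset\cS^{m-2}(T)$ by (F2). The estimate for $\cS^{m-2}(T)\cap K\subset\{\br=0\}$ follows from (F5). \qed

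\subsection{Proof of Theorem \ref{t:all}(ii) and Theorem \ref{t:low}}
Let $K\subset\spt(T)\cap U\setminus\cX(T)$ be compact, and let $c<1$ be as in Proposition \ref{p:scale}.

\smallskip
\emph{The whole singular set.} Let $Y\subset\Sing(T)\cap K$ be $t$-separated with diameter at most $r$, where $t\le r\le r_1$. By (F5), at most $C(r/t)^{m-2}$ of its points have $\br<t$. For $\sigma=2^lt\le r$, (F5) splits $Y\cap\{\sigma\le\br<2\sigma\}$ into $C(r/\sigma)^{m-2}$ sets of diameter at most $c\sigma$. By Proposition \ref{p:scale}, each of them has at most $C(\sigma/t)^{m-1}$ points. Similarly $Y\cap\{\br>r\}$ has at most $C(r/t)^{m-1}$ points. Summing the geometric series in $\sigma$ gives $\#Y\le C(r/t)^{m-1}$. Hence $[\Sing(T)\cap K]_{m-1}<\infty$.

\smallskip
\emph{The flat singular set.} We apply Lemma \ref{l:cover} in $\R^{m+n}$ with $A=\Sing_f(T)\cap K$, $k=m-2$, $t_q=c\br(q)$ and
\[
f(q,r):=r^{-m}\int\Big(1-\frac{|q'-q|^2}{r^2}\Big)_+d\|T\|(q')+C_1r .
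\]
Let $^\perp$ denote the component normal to the tangent plane of $T$ at $q'$. Test the first variation with the field $(1-|q'-q|^2/r^2)_+(q'-q)$. The mean curvature is bounded, so for $C_1$ large
\begin{equation}\label{e:mass}
\partial_rf(q,r)\ge2r^{-m-3}\int_{\bB_r(q)}|(q'-q)^\perp|^2\,d\|T\|(q')+1 .
\end{equation}
Condition (c) is Proposition \ref{p:scale}.

For (a), let $\mathsf q(e):=r^{-m}\int_{\bB_r(x)}|e^\perp|^2\,d\|T\|$. By \eqref{e:mass}, $\mathsf q(y-x)\le Cr^2(W(x,r)+W(y,r))$ for $y\in A\cap\bB_r(x)$. As in Lemma \ref{l:Ak}, it suffices to bound the $(m-1)$-th smallest eigenvalue of $\mathsf q$ from below when $t_x<r\le r_0$, with $r_0$ small. If there is no such bound, we obtain a limit $T_\infty=\lim T_{x_j,r_j}$ with $r_j>c\br(x_j)$ and with $e^\perp=0$ in $\bB_1$ for all $e$ in an $(m-1)$-dimensional subspace. By stationarity $\|T_\infty\|$ is invariant in $\bB_1$ along this subspace, so $T_\infty$ is a $Q$-plane by Corollary \ref{c:plane}. Then $\bB_{2r_j/c}(x_j)$ is $\eps$-symmetric for large $j$, contradicting $r_j>c\br(x_j)$.

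If (b) fails, choose $x_j$, $r_j$, $E_j\to E$ and $y^j_0,\dots,y^j_{m-2}$ as in Lemma \ref{l:Ak}. By \eqref{e:mass}, $r_j\to0$, and we may assume $T_{x_j,r_j}\to T_\infty$. Define $f_\infty$ for $T_\infty$ as above, with $C_1=0$. The limit points $y_i\in\overline\bB_1$ span an affine $(m-2)$-plane $y_0+L$, and
\[
f_\infty(y_i,\cdot)\equiv E\quad\text{on }(0,10],\qquad f_\infty(0,\rho)\le E-\delta .
\]
Hence, in $\bB_4$, $T_\infty$ is a cone with respect to each $y_i$ and is invariant along $L$. If $y_0\in L$, translation invariance gives $f_\infty(0,\rho)=E$. If $y_0\notin L$, translations along $L$ and dilations about $y_0$ move the origin along a set of dimension $m-1$. By Corollary \ref{c:plane}, $T_\infty$ is then a $Q$-plane, which contains $y_0$, and again $f_\infty(0,\rho)=E$. This contradiction proves (b).

Thus $[\Sing_f(T)\cap K]_{m-2}<\infty$. Together with (i), this proves \eqref{e:main}. For $m\le6$ the set $\cX(T)$ is empty, and Theorem \ref{t:low} follows. \qed

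\subsection{Proof of Corollary \ref{c:integral}}
As in Lemma \ref{l:plane}, the regular points of multiplicity $Q$ form a cycle mod $2$. In a small ball this cycle bounds a set of finite perimeter, and orienting it accordingly does not change the class of $T$ mod $p$. Away from $\cS(T)$, the resulting current has boundary $p\cur{\Sing(T)}$. By Theorem \ref{t:all}, the latter is a rectifiable current of locally finite mass near our point. By (F4) the identity extends across the $\Ha^{m-1}$-null set $\cS(T)$. \qed

\end{document}
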